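# Dynamic Multiscaling from Equal-Time Statistics in Fluid Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bridge relations between dynamic and equal-time multiscaling exponents from the equations of motion, assuming only that equal-time structure functions scale. For the Navier–Stokes equation, a nonzero skewness forces coarse-grained quasi-Lagrangian velocity increments to evolve in one local turnover time. In the GOY shell model, anomalous scaling itself does so. For both systems we obtain the degree-two derivative bridge relation and the full scaling exponent of the initial decay of time-dependent structure functions. We also show that integral time scales, cut off at a fixed and sufficiently high level of correlation, have the exponent $1-\zeta_p'$ and so violate the integral bridge relation. For the GOY model we prove, in addition, the derivative relations of all even orders and degrees, and exit-time relations of negative degree.

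---

At a critical point the static exponents do not, in general, determine the dynamic one [1]. In fluid turbulence they are believed to do so. Once sweeping has been removed, *bridge relations* express infinitely many dynamic exponents in terms of the equal-time exponents $\zeta_p$ [2–5]. Mitra and Pandit [6] sorted these relations into integral, derivative, and exit-time classes, which have since been studied in many simulations [7–9]. However, the derivations known to us all assume something about the dynamics. (1) The multifractal derivations [5,6] postulate that an eddy of size $\ell$ and velocity $\delta v$ decorrelates in a time $\ell/\delta v$. (2) The derivations from the equations of motion [3,10] estimate the nonlinear terms by power counting, which presumes that they do not cancel. (3) The most complete theory, due to Mailybaev [11], treats a shell model under the hypothesis that a hidden scaling symmetry is restored in the full multi-time statistics. The underlying difficulty is that the equations readily limit how *fast* an eddy can change, but not how *slowly*: in a steady flow the nonlinear terms cancel exactly. We show that *equal-time scaling laws exclude such cancellations*. We first state our results for a fluid and reduce them to three estimates. We then prove these estimates for the Navier–Stokes equation. Finally we treat the GOY model, for which more can be proved.

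Let $u(x,t)$ be a statistically steady solution of the three-dimensional incompressible Navier–Stokes equation in a periodic box of unit side. The viscosity is $\nu$, and the spatial derivatives of the force $f$ are bounded uniformly in $t$ and $\nu$. Angular brackets denote an average over the steady state and over position, and $\|Z\|_q\equiv\langle|Z|^q\rangle^{1/q}$. At the scale $\ell=1/k$, the inertial range means $\nu\to0$ followed by $k\to\infty$. Thus $Z_1\lesssim Z_2$ means that $Z_1\le CZ_2$ for all large $k$ and all $\nu<\nu_0(k)$, with $C$ independent of $k$, $\nu$, and $t$. The symbol $\asymp$ denotes bounds in both directions.

Let $\delta_ru=u(x+r)-u(x)$, and let $\mathcal Y_s(|r|)$ be the average of $\langle\delta_ru_\parallel|\delta_ru|^{s-1}\rangle$ over the directions of $r$. We assume that

$$
\langle|\delta_ru|^s\rangle\le C|r|^{\zeta_s},\qquad |\mathcal Y_s(\ell)|\gtrsim \ell^{\zeta_s},\qquad 0<\zeta_s<s, \tag{1}
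$$

where the first bound holds for all $r$ and $\nu$. For $s=3$ the second bound follows from the four-thirds law. In general it says that the skewness of order $s$ survives at small scales; see Ref. [12] for evidence on its longitudinal analog. To study order $p$, we assume (1) uniformly on a compact interval of orders $s>1$ with $[p,p+2]$ in its interior. We take $\zeta_s$ to be differentiable there. It is concave by Hölder's inequality.

To remove both sweeping and dissipation-scale accelerations, we use a coarse-grained version of the quasi-Lagrangian velocity [13]. Let $\bar u=g_\ell*u$, where $g_\ell(b)=\ell^{-3}g(b/\ell)$ and $g$ is a smooth, even probability density supported in the unit ball. A particle starts from a uniformly distributed point and moves according to $\dot x=\bar u(x,t)$. We set

$$
v(r,t)=\bar u(x(t)+r,t)-\bar u(x(t),t). \tag{2}
$$

This process is stationary because $\bar u$ is incompressible. We draw $r$ independently and uniformly from the ball $|r|\le\Lambda\ell$, where $\Lambda$ is a sufficiently large constant. We include $r$ in the average and write $v(t)=v(r,t)$. For even $p=2m\ge2$, the normalized time-dependent structure function is

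$$
F_p(k,t)=\langle[v(0)\cdot v(t)]^{m}\rangle/S_p,\qquad S_p\equiv\langle|v|^p\rangle . \tag{3}
$$

The *derivative* time scale is $T^D_{p,M}=|\partial_t^MF_p(k,0)|^{-1/M}$. In practice the *integral* time scale is cut off at the first time $t_\alpha$ at which $F_p$ falls to a level $\alpha\in(0,1)$ [6], so that $T^I_{p,M}(\alpha)=[\int_0^{t_\alpha}F_p\,t^{M-1}dt]^{1/M}$. We define

$$
z_{p,M}=1+\frac{\zeta_p-\zeta_{p+M}}{M},\qquad z_{p,0}=1-\zeta_p' . \tag{4}
$$

The bridge relations of Ref. [6] assign the exponent $z_{p,M}$ to derivative scales and $z_{p,-M}$ to integral scales.

Our first result is the derivative relation of degree two, with bounds on both sides:

$$
T^D_{p,2}\asymp k^{-z_{p,2}} . \tag{5}
$$

Our second result describes the whole initial decay. For every $z>z_{p,0}$,

$$
1-F_p(k,k^{-z})=k^{-\phi_p(z)+o(1)},\qquad \phi_p(z)=\max_{0\le M\le2}M(z-z_{p,M}). \tag{6}
$$

The $t^2$ law therefore holds for $z\ge z_{p+2,0}$. At later times all the orders between $p$ and $p+2$ enter, through a Legendre transform. Our third result is that there is an $\alpha_0<1$ such that, for every $\alpha\in(\alpha_0,1)$ and every $M>0$,

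$$
T^I_{p,M}(\alpha)\asymp t_\alpha=k^{-(1-\zeta'_p)+o(1)} . \tag{7}
$$

This exponent involves a *tangent* of the curve $\zeta_p$, whereas the relations of Ref. [6] involve its chords. It exceeds $z_{p,-M}$ unless $\zeta_s$ is linear on $[p-M,p]$. Equations (6) and (7) could be guessed from a saddle-point evaluation of the temporal multifractal ansatz [3,5,6], but we do not use that ansatz.

We derive Eqs. (5)–(7) from three estimates. Write $\Delta Z=Z(t)-Z(0)$, let $X=v^{\otimes m}$, and let $a=k^{-\zeta_s/s}$ for the order $s\ge2$ in question. Quantities without a time argument are evaluated at $t=0$. The first estimate is algebraic:

$$
\langle|\Delta X|^2\rangle\le 2S_p(1-F_p)\lesssim\big\langle(|v(0)|+|v(t)|)^{p-2}|\Delta v|^2\big\rangle . \tag{8}
$$

The left inequality is an equality, by stationarity, and the right one follows from the mean-value theorem. The second estimate says that eddies do not change faster than they turn over:

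$$
\|v\|_s\asymp a,\qquad \|\dot v\|_{s/2}\lesssim ka^2 . \tag{9}
$$

The third says that the eddies that do change this fast carry a fixed fraction of the moment of order $s$. Precisely, there are a constant $\eta>0$, an event $\mathcal G$, and a process $\tilde X$ with the same law as $X$, such that

$$
\langle|v|^s1_{\mathcal G}\rangle\gtrsim a^s,\qquad |\Delta X|+|\Delta\tilde X|\gtrsim kt|v|^{m+1}\ \text{ on }\mathcal G\text{ for }0\le t\le\frac{\eta}{k|v|}. \tag{10}
$$

We call the order $s$ *active* if (10) holds. We show below that (1) implies (9) and (10) for every $s\ge2$ in our range.

Consider first upper bounds on $1-F_p$. For $0<M\le2$, the right side of (8) is at most $\langle(|v(0)|+|v(t)|)^{p-M}|\Delta v|^M\rangle$. We take $s=p+M$ and use Hölder's inequality with $\|\Delta v\|_{s/2}\le t\|\dot v\|_{s/2}$. This gives

$$
1-F_p(k,t)\lesssim (t\,k^{z_{p,M}})^M . \tag{11}
$$

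In the other direction, squaring and averaging (10) gives, for any active order,

$$
S_p(1-F_p)\gtrsim k^2t^2\big\langle|v|^{p+2}\,1_{\mathcal G}\,1_{\{k|v|t\le\eta\}}\big\rangle . \tag{12}
$$

Take $M=2$ in (11) and $s=p+2$ in (12), divide by $t^2$, and let $t\to0$. This proves Eq. (5), using only the orders $p$ and $p+2$.

For Eq. (6), let $h_s=\zeta_s'$ and $\mathcal W_s=\{k^{-h_s-\epsilon}\le|v|\le k^{-h_s+\epsilon}\}$, with $\epsilon>0$. For a small fixed $\gamma>0$, Markov's inequality gives

$$
\langle|v|^s1_{\mathcal W_s^c}\rangle\le\sum_\pm\langle|v|^{s\pm\gamma}\rangle\,k^{\pm\gamma h_s-\gamma\epsilon}=o(a^s), \tag{13}
$$

because $\zeta_{s\pm\gamma}=\zeta_s\pm\gamma h_s+o(\gamma)$. We may therefore replace $\mathcal G$ by $\mathcal G\cap\mathcal W_s$ in (10), with constants independent of $\epsilon$.

Let $t=k^{-z}$, and choose an active $s\in(p,p+2)$ with $1-h_s<z$. For small $\epsilon$ and large $k$ we have $k|v|t\le\eta$ throughout $\mathcal W_s$. Since $\epsilon$ is arbitrary, (12) yields

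$$
1-F_p\ge k^{-E(s)-o(1)},\qquad E(s)=2(z-1)+(p+2-s)h_s+\zeta_s-\zeta_p .
$$

Now let $s$ increase through active orders to $s_0=\sup\{s\in(p,p+2):1-h_s<z\}$. The function $h_s$ is continuous and nonincreasing, so either $s_0=p+2$ or $h_{s_0}=1-z$. In both cases $E(s_0)=M(z-z_{p,M})$ with $M=s_0-p$, whence $E(s_0)\le\phi_p(z)$. Equation (11) supplies the opposite bound, and Eq. (6) follows. This argument needs only a dense set of active orders.

For Eq. (7), note that $\alpha\le F_p\le1$ on $[0,t_\alpha]$, so $T^I_{p,M}(\alpha)\asymp t_\alpha$. By (11), $t_\alpha\gtrsim k^{-z_{p,M}}$ for arbitrarily small $M$. Hence $t_\alpha\ge k^{-z_{p,0}-o(1)}$ for every $\alpha$. For the reverse bound we use Wiener's maximal ergodic theorem [14]: if $Z$ is stationary and $q>1$, then

$$
\|\mathcal MZ\|_q\le C_q\|Z\|_q,\qquad \mathcal MZ\equiv\sup_{\tau>0}\frac1\tau\int_0^\tau|Z(t)|\,dt . \tag{14}
$$

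Suppose that $t_\alpha>t_*\equiv k^{-z_{p,0}+2\epsilon}$. Split $X=X_1+X_2$, with $X_1(t)=t_*^{-1}\int_0^{t_*}X(t+t')\,dt'$. Then $\|\dot X_1\|_2\le2S_p^{1/2}/t_*$, and (8) gives $\|X_2\|_2^2\le2S_p(1-\alpha)$. Take $s=p$ in (10). On $\mathcal G\cap\mathcal W_p$, the time $\tau=\eta/(k|v|)$ is at most $\eta k^{-\epsilon}t_*$. Averaging the second bound in (10) over $0\le t\le\tau$, we find on this event

$$
|v|^m\lesssim|X_2|+\mathcal MX_2+k^{-\epsilon}t_*\,\mathcal M\dot X_1+(\text{the same terms for }\tilde X).
$$

Taking $L^2$ norms gives $1\lesssim(1-\alpha)^{1/2}+k^{-\epsilon}$, with a constant independent of $\alpha$ and $\epsilon$. This is impossible for $\alpha$ close to $1$ and $k$ large, which proves Eq. (7).

It remains to establish (9) and (10). We use the following *persistence lemma*. Let $U(t)$ be a stationary, absolutely continuous process in a normed space, let $A(t)=|U(t)|$, and let $H$ be a random variable. Suppose that, for some $s\ge2$ and $d>0$,

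$$
\|A\|_s\lesssim a,\qquad\|\dot U\|_{s/2}\lesssim ka^2,\qquad|H|\lesssim A^d,\qquad\|H\|_{s/d}\gtrsim a^d . \tag{15}
$$

Then there is a $\kappa>0$ with the following property. For every $\theta\in(0,\frac12]$ and all sufficiently small $\beta>0$, there is an event $\mathcal G$ with $\langle A^s1_{\mathcal G}\rangle\gtrsim a^s$ on which

$$
|H|\ge\kappa A^d,\qquad A\ge\kappa a,\qquad|\Delta U|\le\theta A\ \text{ for }0\le t\le\frac{\beta}{kA}. \tag{16}
$$

To prove this, let $\mathcal G_0$ be the event defined by the first two conditions in (16). Off $\mathcal G_0$ we have $|H|^{s/d}\lesssim\kappa^{s/d}A^s+\kappa^sa^s$. For small $\kappa$, therefore, $\mathcal G_0$ carries at least half of $\langle|H|^{s/d}\rangle$, and so $\langle A^s1_{\mathcal G_0}\rangle\gtrsim a^s$.

Let $\mathcal B$ be the event that $A>0$ and that $|\Delta U|$ first reaches $\theta A$ at a time $t_1\le\beta/(kA)$. On $\mathcal B$ we have $\theta A\le\int_0^{t_1}|\dot U|dt$, and $A/2\le A(t)\le2A$ for $t\le t_1$. Thus

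$$
A^s1_{\mathcal B}\le\frac{2^{s-1}}{\theta}\int_0^\infty A(t)^{s-1}|\dot U(t)|\,1_{\{kA(t)t\le2\beta\}}\,dt .
$$

The integrand involves the process at a single time. We can therefore average it by stationarity and then integrate over $t$:

$$
\langle A^s1_{\mathcal B}\rangle\le\frac{2^s\beta}{\theta k}\langle A^{s-2}|\dot U|\rangle\lesssim\frac{\beta}{\theta}\,a^s .
$$

For small $\beta$, the event $\mathcal G=\mathcal G_0\setminus\mathcal B$ has the required properties.

For the Navier–Stokes equation, we take $U(t)$ to be the function $v(\cdot,t)$ on the ball of radius $2\Lambda\ell$, with the norm $\max_{j\le2}\ell^j\sup|\nabla^jv|$. The first two bounds in (15) are locality estimates of a familiar kind [15]. Let $\sigma=\zeta_s/s$, so that $a=\ell^\sigma$. Equation (1) gives $\|\bar u-u\|_s\lesssim\ell^\sigma$, and $\|\nabla^j\bar u\|_s\lesssim\ell^{\sigma-j}$ for $j\ge1$. For any spatially constant vector $c$,

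$$
(\partial_t+c\cdot\nabla)\nabla^j\bar u=-\nabla^jg_\ell*\mathbb P\,\nabla\cdot[(u-c)\otimes(u-c)]+\nabla^j(\nu\nabla^2\bar u+g_\ell*f), \tag{17}
$$

where $\mathbb P$ is the transverse projector. For $c=\bar u(x(t),t)$ and $j\ge1$, the left side, evaluated at $x(t)+r$, is $\partial_t\nabla^jv(r,t)$. With $u$ extended periodically, the first term on the right is a convolution whose kernel is $O((\ell+|b|)^{-4-j})$. Its $L^{s/2}$ norm is therefore at most a constant times

$$
\int(\ell+|b|)^{2\sigma-4-j}\,d^3b\lesssim\ell^{2\sigma-1-j}.
$$

The integral converges because $\sigma<1$ and $j\ge1$. The last term in (17) obeys the same bound in the inertial range. Since $v(0,t)=0$, the Sobolev inequality bounds $|U|$ by the averages over the ball of $\ell^j|\nabla^jv|$, $1\le j\le6$, and likewise for $|\dot U|$. Hence $\|A\|_s\lesssim a$ and $\|\dot U\|_{s/2}\lesssim ka^2$.

The lower bound in (15) comes from the skewness. Define the fields

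$$
w_r(x)=\bar u(x+r)-\bar u(x),\qquad R_r=(w_r\cdot\nabla)w_r .
$$

We treat $r$ as a free parameter for the moment, and set $\rho=\Lambda_1\ell$. Replacing $u$ by $\bar u$ changes $\mathcal Y_s(\rho)$ by $O(\Lambda_1^{-\sigma}\rho^{\zeta_s})$, so the second bound in (1) survives if $\Lambda_1$ is a large constant. Let $\psi(w)=|w|^{s-1}$, with $\nabla\psi(0)=0$, and let

$$
J_r(b)=\big\langle\nabla\psi(w_r)\cdot(w_r\cdot\nabla)\bar u(x+r+b)\big\rangle .
$$

Then $J_r(0)=\nabla_r\cdot\langle w_r\psi(w_r)\rangle$. By the divergence theorem on the ball of radius $\rho$, there is an $r$ with $|r|\le\rho$ and $|J_r(0)|\gtrsim\rho^{\zeta_s-1}$.

Put $w'=w_b(x+r)$, so that $w_{r+b}=w_r+w'$. Then

$$
R_{r+b}(x)-R_r(x)-R_b(x+r)=(w_r\cdot\nabla)w'+(w'\cdot\nabla)w_r .
$$

We multiply by $\nabla\psi(w_r)$ and average. The last term gives $\langle w'\cdot\nabla_x[\psi(w_r)]\rangle$, which vanishes by incompressibility. Therefore

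$$
J_r(b)-J_r(0)=\big\langle\nabla\psi(w_r)\cdot[R_{r+b}(x)-R_r(x)-R_b(x+r)]\big\rangle . \tag{18}
$$

Now average over $b$ with the weight $g_{K\rho}$. Since $\|\nabla g_{K\rho}*\bar u\|_s\lesssim(K\rho)^{\sigma-1}$, the average of $J_r(b)$ is $O(K^{\sigma-1}\rho^{\zeta_s-1})$. For a large constant $K$, this is smaller than $|J_r(0)|/2$. Hölder's inequality in (18) then gives

$$
\max_{|r|\le(K+1)\rho}\|R_r\|_{s/2}\gtrsim\rho^{2\sigma-1}\asymp ka^2 .
$$

Moreover, $\|\nabla_rR_r\|_{s/2}\lesssim k^2a^2$, so this bound persists on a ball of separations of radius $\asymp\ell$. It therefore survives the average over $|r|\le\Lambda\ell$, for any fixed $\Lambda\ge(K+1)\Lambda_1+1$.

Thus (15) holds with $H=\ell R_r(x(0))$ and $d=2$, because $|H|\le2|v|A\le2A^2$. The same inequality shows that $\kappa A/2\le|v|\le A$ on $\mathcal G$. This completes the proof of (9) and of the first bound in (10).

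To convert the size of $R_r$ into time dependence, we *observe the same increment from both of its ends*. Release a second particle at $x(0)+r$, and let $\tilde v(t)$ be its increment (2) at the separation $-r$. The map $(x,r)\mapsto(x+r,-r)$ preserves our measure, so $\tilde v$ has the same law as $v$. Write the position of the second particle as $x(t)+r+\xi(t)$. Then

$$
\dot\xi=v(r+\xi,t),\qquad\tilde v(t)=v(\xi,t)-v(r+\xi,t).
$$

On $\mathcal G$, for $t\le\beta/(kA)$ and $\beta\le\frac12$, we have $|\xi|\le2At\le\ell$ and $|\xi-t\,v(r,0)|\le(\theta+2\beta)At$. Since $\tilde v(0)=-v(0)$, Taylor's formula in $\xi$ gives

$$
\begin{aligned}
\Delta v+\Delta\tilde v&=-\xi\cdot[\nabla v(r,t)-\nabla v(0,t)]+O(k^2A|\xi|^2)\\
&=-tR_r+O\big((\theta+\beta)kA^2t\big).
\end{aligned} \tag{19}
$$

The pressure, which might have cancelled the advective term in either frame, has dropped out of the leading term of the sum.

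For small $\theta$ and $\beta$, Eqs. (16) and (19) give $|\Delta v|+|\Delta\tilde v|\ge\kappa kA^2t/2$. They also show that each increment is $O((\theta+\beta)A)$, and hence at most $|v|/2$. For such increments $|\Delta(v^{\otimes m})|\ge(|v|/2)^{m-1}|\Delta v|$, and likewise for $\tilde v$. This proves (10) with $\tilde X=\tilde v^{\otimes m}$, and so completes the proof of Eqs. (5)–(7).

Some condition like the second one in (1) is needed. The steady Euler flow $u=(0,0,W(x_1,x_2))$ can be multifractal, yet it has $\mathcal Y_s=0$ and $F_p\equiv1$.

We now turn to the GOY shell model [16,17], with the parameters used in Ref. [6]:

$$
\Big(\frac d{dt}+\nu k_n^2\Big)u_n=ik_n\Big(u_{n+1}u_{n+2}-\tfrac14u_{n-1}u_{n+1}-\tfrac18u_{n-1}u_{n-2}\Big)^*+f_n . \tag{20}
$$

Here $k_n=k_02^n$, and a constant force acts on the first shell. The number of shells is finite but diverges as $\nu\to0$. Averages refer to an invariant probability measure. At fixed $\nu$ its support is bounded, so we may differentiate under the average. For $n>1$, the energy balance is

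$$
\tfrac12\frac{d|u_n|^2}{dt}=\Pi_{n-1}-\Pi_n-\nu k_n^2|u_n|^2,\qquad \Pi_n=-k_n\,\mathrm{Im}\big(u_nu_{n+1}u_{n+2}+\tfrac14u_{n-1}u_nu_{n+1}\big). \tag{21}
$$

Let $\Sigma_s=\langle|\Pi_n/k_n|^{s/3}\rangle$ be the flux-based structure function, which is used to remove period-three oscillations [17]. In place of (1) we assume ordinary anomalous scaling, for $s>1$ and with $\zeta_s$ differentiable:

$$
\langle|u_n|^s\rangle\lesssim k_n^{-\zeta_s},\qquad k_n^{\zeta_s}\Sigma_s\to c_s>0,\qquad\zeta_s\ne s/3\ \text{ for }s\ne3 . \tag{22}
$$

We put $k=k_n$ and $v=u_n$. As in Ref. [6], we set $F_p=\mathrm{Re}\langle[u_n(0)u_n^*(t)]^{p/2}\rangle/S_p$. The order $p=2m\ge2$ may now be any real number. We use the principal branch, and we read $(T^D_{p,2})^{-2}$ as $\lim_{t\to0}2(1-F_p)/t^2$. We claim that *Eqs. (5) and (6) hold for all $p\ge2$, and Eq. (7) for all $p\ge2$ except possibly $p=3$.*

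It suffices to check (8)–(10) with $X=\tilde X=|u_n|^m$. If $\vartheta\in(-\pi,\pi]$ is the phase of $u_n(0)u_n^*(t)$, then

$$
2S_p(1-F_p)=\big\langle|\Delta X|^2+2X(0)X(t)(1-\cos m\vartheta)\big\rangle .
$$

This gives (8), because $0\le1-\cos m\vartheta\lesssim1-\cos\vartheta$.

Next take $U=(u_{n-2},\dots,u_{n+2})$. Equations (20) and (22) give $\|A\|_s\lesssim a$ and $\|\dot U\|_{s/2}\lesssim ka^2$ once $\nu k\le a$. The bound $|\Pi_n|\lesssim k|u_n|A^2$ and Hölder's inequality give $\|u_n\|_s\gtrsim a$. Thus (9) holds.

For (10), let $H=(\Pi_{n-1}-\Pi_n)/k$. This is a cubic form in $U$, with $|H|\lesssim|u_n|A^2$. By (22), $\|\Pi_n\|_{s/3}\asymp ka^3$ and

$$
\|\Pi_{n-1}\|_{s/3}\big/\|\Pi_n\|_{s/3}\to2^{\,3\zeta_s/s-1}\ne1\qquad(s\ne3). \tag{23}
$$

*Anomalous scaling thus makes the fluxes into and out of a shell differ in size, so they cannot cancel.* The triangle inequality, applied to $\langle|\cdot|^{s/3}\rangle$ if $s<3$, gives $\|H\|_{s/3}\gtrsim a^3$. The persistence lemma therefore applies with $d=3$, and $|u_n|\asymp A$ on $\mathcal G$.

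Choose $\theta$ so small that $|\Delta H|\le\kappa A^3/4$ during the time interval in (16). Because $A\ge\kappa a$, we also have $\nu k|u_n(t)|^2\le\kappa A^3/4$ for small $\nu$. By (21), $d|u_n|^2/dt$ then keeps its sign and has magnitude at least $\kappa kA^3$. Hence

$$
\big|\Delta|u_n|\big|\ge\kappa kA^2t/3\quad\text{on }\mathcal G\text{ for }0\le t\le\beta/(kA). \tag{24}
$$

Since $|\Delta X|\ge|u_n|^{m-1}\big|\Delta|u_n|\big|$, every order $s\ge2$ other than $3$ is active. This proves our claim. The anomaly is essential: the static solution $u_n=ik_n^{-1/3}$ of the inviscid, unforced equations has $\zeta_s=s/3$ and $F_p\equiv1$.

In this model we can also prove that

$$
T^D_{p,M}\asymp k^{-z_{p,M}}\quad\text{for all even }p,M\ge2 . \tag{25}
$$

Odd derivatives vanish at $t=0$ because $F_p$ is even in $t$, so Eq. (25) covers every derivative scale of even order. Let $M=2j$, $s=p+M$, and $V=u_n^m$. Stationarity gives $S_p|\partial_t^MF_p(k,0)|=\|V^{(j)}\|_2^2$, where $V^{(j)}$ is the $j$th time derivative. Define

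$$
N_i=\|V^{(i)}\|_{s/(m+i)}\big/(k^ia^{m+i}),\qquad0\le i\le j .
$$

By (20), $k^{-i}V^{(i)}$ is a homogeneous polynomial of degree $m+i$ in $\nu k$ and in finitely many neighboring shell velocities and their conjugates. Thus $N_i\lesssim1$. Letting $t\to0$ in (24) gives $N_1\gtrsim1$.

We reach higher derivatives by the integration by parts that underlies the Gagliardo–Nirenberg inequality. For $1\le i<j$, put $Z=V^{(i-1)}$ and $q=s/(m+i)>2$. The time derivative of $\mathrm{Re}(Z^*\dot Z)|\dot Z|^{q-2}$ has zero mean, so

$$
\langle|\dot Z|^q\rangle\le(q-1)\langle|Z|\,|\dot Z|^{q-2}|\ddot Z|\rangle .
$$

Hölder's inequality turns this into $N_i^2\le(q-1)N_{i-1}N_{i+1}$. By induction $N_j\asymp1$. Since $s/(m+j)=2$, this is Eq. (25).

Exit times [5,6] follow from the same estimates. Let $T$ be the first time at which $|u_n(t)|/|u_n(0)|$ leaves $(\lambda,1/\lambda)$, with the initial state drawn from the steady state. Define $T^E_{p,M}=[\langle T^M|u_n|^p\rangle/S_p]^{1/M}$. For real $p\ge2$ and $0<M\le p$, with $s=p+M\neq3$, and for $\lambda$ close enough to $1$,

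$$
T^E_{p,-M}\asymp k^{-z_{p,M}} . \tag{26}
$$

Indeed, $(1-\lambda)|u_n|\le T\,\mathcal M\dot u_n$. Hölder's inequality and (14) therefore give

$$
\langle T^{-M}|u_n|^p\rangle\lesssim\langle|u_n|^{p-M}(\mathcal M\dot u_n)^M\rangle\lesssim k^Ma^s .
$$

Conversely, if $1/\lambda-1<\kappa\beta/3$, then (24) forces $T\le\beta/(kA)$ on $\mathcal G$. This gives the matching lower bound.

No comparable law holds for every integral scale *without* a cutoff. Biferale *et al.* [5] argued that slow, large eddies spoil such scales for observables with a nonzero mean. A zero-frequency identity, of the type known for injected and dissipated power [18], makes this exact for the flux. Let $C_n(t)$ be the autocovariance of $\Pi_n$, and let

$$
I_n(\tau)=\int_0^\tau\Big(1-\frac t\tau\Big)C_n(t)\,dt=\frac1{2\tau}\,\mathrm{Var}\int_0^\tau\Pi_n\,dt .
$$

Integrating (21) over time gives $|I_n^{1/2}-I_{n-1}^{1/2}|\le(1+\nu k^2\tau)(S_4/2\tau)^{1/2}$. Hence $\mathcal D=\limsup_{\tau\to\infty}\limsup_{\nu\to0}I_n(\tau)$ does not depend on $n$ in the inertial range. The sixth-order integral scale $\mathcal D/\langle\Pi_n^2\rangle$ is therefore zero, infinite, or $\asymp k^{-(2-\zeta_6)}$. With the data of Ref. [6], this exponent is $0.24$, whereas the integral bridge relation gives $0.77$.

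For the cut-off integral scales the discrepancy is much smaller. Table I shows that the published values lie within two standard errors of both predictions, so they do not distinguish between them.

| $p$ | $z_{p,-1}$ (integral relation) | $1-\zeta_p'$ [Eq. (7)] | Measured in Ref. [6] |
|---|---|---|---|
| 2 | 0.669 | 0.686 | $0.67\pm0.02$ |
| 4 | 0.730 | 0.740 | $0.727\pm0.007$ |
| 5 | 0.751 | 0.760 | $0.759\pm0.009$ |

*Table I. Exponents of the cut-off integral scale in the GOY model. Columns 2 and 3 are computed from the $\zeta_p$ of Ref. [6], with $\zeta_p'$ approximated by $(\zeta_{p+1}-\zeta_{p-1})/2$. Column 4 was obtained there with $\alpha=0.7$. We have not shown that this level exceeds $\alpha_0$.*

We have shown that dynamic multiscaling is a consequence of equal-time multiscaling and the equations of motion, with no hypothesis on lifetimes, mixing, or multi-time statistics. Our results remain conditional on the equal-time laws (1) or (22), which we have not derived. For the fluid they concern coarse-grained vector increments and degrees $M\le2$ in Eqs. (5) and (6). We leave open the cutoff levels $\alpha\le\alpha_0$, exit times of positive degree, and integral scales without a cutoff for observables of zero mean. The shell-model proofs use only a local quadratic nonlinearity and an energy balance of the form (21), so they apply equally to the Sabra model. A simulation that resolves exponents to better than $0.01$, with $\alpha$ close to $1$, could test the tangent relation (7) directly.

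---

[1] P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. **49**, 435 (1977).

[2] For background, see U. Frisch, *Turbulence: The Legacy of A. N. Kolmogorov* (Cambridge University Press, 1995).

[3] V. S. L'vov, E. Podivilov, and I. Procaccia, Phys. Rev. E **55**, 7030 (1997); see also arXiv:chao-dyn/9607011.

[4] F. Hayot and C. Jayaprakash, Phys. Rev. E **57**, R4867 (1998); Int. J. Mod. Phys. B **14**, 1781 (2000).

[5] L. Biferale, G. Boffetta, A. Celani, and F. Toschi, Physica D **127**, 187 (1999).

[6] D. Mitra and R. Pandit, Phys. Rev. Lett. **93**, 024501 (2004); arXiv:nlin/0309037.

[7] S. S. Ray, D. Mitra, and R. Pandit, New J. Phys. **10**, 033003 (2008).

[8] L. Biferale, E. Calzavarini, and F. Toschi, Phys. Fluids **23**, 085107 (2011).

[9] A. Kankaria, B. Pal, E. S. Titi, and S. S. Ray, arXiv:2608.27355.

[10] D. Daems, S. Grossmann, V. S. L'vov, and I. Procaccia, Phys. Rev. E **60**, 6656 (1999).

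[11] A. A. Mailybaev, arXiv:2501.06321.

[12] K. R. Sreenivasan, K. P. Iyer, and A. Vinodh, Phys. Rev. Research **4**, L042002 (2022).

[13] V. I. Belinicher and V. S. L'vov, Sov. Phys. JETP **66**, 303 (1987).

[14] N. Wiener, Duke Math. J. **5**, 1 (1939).

[15] P. Constantin, W. E, and E. S. Titi, Commun. Math. Phys. **165**, 207 (1994); G. L. Eyink, Physica D **207**, 91 (2005); P. Isett, arXiv:1307.0565.

[16] E. B. Gledzer, Sov. Phys. Dokl. **18**, 216 (1973); K. Ohkitani and M. Yamada, Prog. Theor. Phys. **81**, 329 (1989).

[17] L. Kadanoff, D. Lohse, J. Wang, and R. Benzi, Phys. Fluids **7**, 617 (1995).

[18] S. Aumaître and S. Fauve, Phys. Rev. Lett. **132**, 114002 (2024), and references therein.
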